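\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\N{\mathbb{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\lcm{\operatorname{lcm}}

\begin{document}

\begin{center}
{\bf THE DENSEST SET OF NATURAL NUMBERS WITH BOUNDED AVERAGE GREATEST COMMON DIVISOR}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 20pt

\centerline{\bf Abstract}
\noindent
Fix $C>0$, and consider the sets $A\subset\N$ such that
$$\sum_{n,m\in A:\,n,m\le x}\frac1{\lcm(n,m)}\le e^{C^2}\Big(\sum_{n\in A:\,n\le x}\frac1n\Big)^2$$
for all large $x$. Work of Tao and Sawin on a question of Erd\H{o}s and Graham gives the leading term in the logarithm of the largest possible size of $\sum_{n\in A:\,n\le x}1/n$. We give an asymptotic formula for the size itself, and show that one set attains it for all large $x$ simultaneously. We also treat the problem in which the constraint is imposed at only one value of $x$. Here we obtain a different asymptotic formula, as well as the order of magnitude at every density from that of the primes to that of all the integers.

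\section{Introduction}

For $A\subset\N$ and $x\ge\min A$, write
$$S_A(x)\coloneqq\sum_{n\in A:\,n\le x}\frac1n,\qquad E_A(x)\coloneqq\frac1{S_A(x)^2}\sum_{n,m\in A:\,n,m\le x}\frac1{\lcm(n,m)}.$$
Throughout, $L\coloneqq\log\log x$. A random element of a finite set is \emph{drawn logarithmically} if it equals $n$ with probability proportional to $1/n$. If $\mathbf n,\mathbf n'$ are drawn logarithmically and independently from $A\cap[1,x]$, then
\begin{equation}\label{gauss}
E_A(x)=\E\gcd(\mathbf n,\mathbf n')=\sum_d\phi(d)\,\P(d|\mathbf n)^2 .
\end{equation}

Erd\H{o}s and Graham \cite[p.~88]{eg} asked, in an equivalent form, whether $S_A(x)/L\to\infty$ forces $E_A(x)\to\infty$. Tao \cite{tao} showed that it does not, and pointed out that a counterexample is implicit in work of Bergelson and Richter \cite{br}, where $E_A(x)-1$ controls an inequality of Tur\'an--Kubilius type. What remains is an extremal problem.

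\begin{problem}\label{prob}
Let $C>0$. Call a non-empty set $A\subset\N$ \emph{$C$-admissible} if $E_A(x)\le e^{C^2}$ for all sufficiently large $x$. How fast can $S_A(x)$ grow for such a set?
\end{problem}

The main theorem of \cite{tao} provides a set with $E_A(x)-1\ll e^{C^2}-1+o(1)$ and
\begin{equation}\label{old}
S_A(x)=\exp\Big(\Big(\frac C2+o(1)\Big)L^{1/2}\log L\Big),
\end{equation}
together with an upper bound of the same shape. An argument of Sawin \cite[Appendix A]{tao} shows that $S_A(x)$ is at most the right-hand side of \eqref{old} whenever $E_A(x)\le e^{C^2}$. To our knowledge these are the best results to date. They leave undetermined a factor $\exp(o(L^{1/2}\log L))$, which we reduce to $1+o(1)$. In abbreviated form, our answer is as follows.

\begin{theorem}[There is a densest admissible set]\label{simple}
For each $C>0$ there is a $C$-admissible set $A$ such that every $C$-admissible set $A'$ satisfies $S_{A'}(x)\le(1+o(1))S_A(x)$ as $x\to\infty$. Moreover
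\begin{equation}\label{three}
\log S_A(x)=\frac C2L^{1/2}\log L+C\log\Big(\frac eC\Big)L^{1/2}-\frac1{32}(\log L)^2+O_C(\log L).
\end{equation}
\end{theorem}

For the full statement, put
\begin{equation}\label{params}
t\coloneqq CL^{1/2},\qquad \ell\coloneqq\log\frac t{C^2},\qquad \kappa\coloneqq t-\frac\ell8+\frac{C^2}2+\frac14,
\end{equation}
and, with $\{\kappa\}$ denoting the fractional part,
$$F(x)\coloneqq\frac{4\sqrt e}{\ell^2}\;e^{-4\{\kappa\}(1-\{\kappa\})}\;\frac{L^{\kappa}}{\Gamma(\kappa+1)} .$$

\begin{theorem}[Main theorem]\label{main}
Fix $C>0$ and let $x\to\infty$.
\begin{itemize}
\item[(i)] Some $C$-admissible set $A$ satisfies $S_A(x)=(1+o(1))F(x)$.
\item[(ii)] Every $C$-admissible set $A$ satisfies $S_A(x)\le(1+o(1))F(x)$.
\end{itemize}
\end{theorem}

The rate of decay in (ii) may depend on $A$. Stirling's formula gives $\log F(x)=t(\ell+1)-\ell^2/8+O_C(\ell)$, so Theorem \ref{simple} follows.

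The upper bounds of Tao and Sawin use their hypothesis at only one value of $x$. We therefore also study
$$M(x,K)\coloneqq\max\{S_A(x):\emptyset\ne A\subset\N\cap[1,x],\ E_A(x)\le K\},$$
where $K$ may now vary with $x$. Define
$$G_H(i,i')\coloneqq\sum_{a\ge0}\binom ia\binom{i'}a\frac{a!}{H^a},\qquad K_k\coloneqq G_L(k,k),$$
so that $K_k$ increases from $K_1=1+1/L$ to infinity. The small primes enter through the quantities
\begin{equation}\label{psip}
\Psi_p(\nu)\coloneqq\max\Big\{2\sum_{c\ge1}\pi_c-\sum_{c,c'\ge1}(p^{\min(c,c')}-1)\pi_c\pi_{c'}:\ 0\le\pi_c\le\nu p^{-c}\Big\}.
\end{equation}
The maximum exists by compactness, and is a concave non-decreasing function of $\nu>0$. For $\nu\ge1$ it lies in $[\frac1p,\frac1{p-1}]$: one may take $\pi=(1/p,0,0,\dots)$, and the quadratic form is at least $(p-1)(\sum_c\pi_c)^2$. Hence
$$\Psi(\nu)\coloneqq2\nu+\lim_{w\to\infty}\Big(\sum_{p\le w}\Psi_p(\nu)-\log\log w\Big)$$
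is positive, continuous and strictly increasing on $[1,\infty)$, and equals $2\nu+O(1)$. Let $\nu(z)$ be the least $\nu\ge1$ with $\Psi(\nu)\ge z$.

\begin{theorem}[A single value of $x$]\label{single}
Let $x$ be sufficiently large and $K\ge1+1/L$. Write $K=(1-\theta)K_k+\theta K_{k+1}$ with $k\ge1$ an integer and $0\le\theta\le1$.
\begin{itemize}
\item[(i)] With absolute implied constants,
$$M(x,K)\asymp\frac1{1-\theta+\min(k/L,1)}\sum_{i=0}^k\frac{L^i}{i!}.$$
\item[(ii)] If $k\to\infty$ and $k=o(L)$, as happens for every fixed $K>1$, then
$$M(x,K)=\frac{1+o(1)}{\nu\big(2(1-\theta)L/k\big)}\cdot\frac{L^{k+1}}{(k+1)!}.$$
\end{itemize}
\end{theorem}

For $K=e^{C^2}$ one has $k=t+O_C(1)$, by \eqref{Kratio} below. Thus $\log M(x,K)$ is given by the right-hand side of \eqref{three} without the term $-\frac1{32}(\log L)^2$. That term is the cost of obeying the constraint at all scales.

\begin{remark}
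Fix $0<a\le1$ and define $\delta>0$ by $\delta(1+\delta)=a$. If $k\sim aL$, then Stirling's formula gives $K_k=(\log x)^{2a\log(1+\delta)-\delta^2+o(1)}$, and Theorem \ref{single}(i) gives $M(x,K_k)=(\log x)^{a-a\log a+o(1)}$. The same two exponent functions occur in the work of de la Bret\`eche, Munsch and Tenenbaum \cite{bmt} on a different minimization problem for G\'al sums. Letting $a\to1$, we find that $S_A(x)\gg\log x$ implies $E_A(x)\ge(\log x)^{c_*-o(1)}$, where
$$c_*=2\log\frac{1+\sqrt5}2-\frac{3-\sqrt5}2=0.5804\ldots$$
is best possible. When $K$ is a fixed power of $\log x$, Theorem \ref{single} gives only the order of magnitude of $M(x,K)$.
\end{remark}

\subsection{Methods of proof}

We take three things from \cite{tao}: the formulation \eqref{gauss}, the use of products of independent random primes, and the idea of building $A$ from numbers $pm$ with $p$ a large prime and $m$ a product of about $t$ smaller ones. Our upper bounds begin with the Cauchy--Schwarz inequality against a multiplicative function, as do Sawin's argument and the lower bound in \cite{bmt}.

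Here is an informal explanation of the third term in \eqref{three}. Measure the size of an integer $n$ by $C(\log\log n)^{1/2}$. On this scale a nearly extremal set grows by a factor of about $e^\ell$ per unit. The largest prime factor of $\mathbf n$ is therefore concentrated near $t$, with density about $\rho(v)=\ell e^{-\ell(t-v)}$. This concentration raises $E_A(x)$ as much as $\frac14\int\rho^2\approx\ell/8$ additional prime factors would. So the elements of $A$ can have only about $t-\ell/8$ prime factors, and each factor given up divides $S_A(x)$ by about $e^{\ell}$.

To make this exact we construct a model growth function $Z$ which almost saturates the constraint at every scale. For the upper bound, a test function adapted to $Z$ yields an integral inequality for $S_A/Z$, to which we apply a maximum principle. For the construction, we keep the second largest prime factor at a prescribed distance below the largest, and thin out the resulting numbers at random. The only input about primes is Mertens' theorems.

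\section{Proof of Theorem \ref{main}}

\subsection{Weights and random products}

The letter $p$ denotes a prime, and $\omega(n)$ is the number of distinct primes dividing $n$. For finitely supported $f:\N\to\mathbb R$, put
$$S(f)\coloneqq\sum_n\frac{f(n)}n,\qquad\|f\|^2\coloneqq\sum_{n,m}\frac{f(n)f(m)}{\lcm(n,m)}=\sum_d\phi(d)\Big(\sum_{n:\,d|n}\frac{f(n)}n\Big)^2 .$$
Then $\|\cdot\|$ is a norm, it is monotone on non-negative functions, and $|S(f)|\le\|f\|$. If $0\le f\le1$, and the random set $A$ contains each $n$ independently with probability $f(n)$, then
\begin{equation}\label{round}
\E\|1_A\|^2-\|f\|^2=\E\|1_A-f\|^2=V(f)\coloneqq\sum_n\frac{f(n)(1-f(n))}n\le S(f).
\end{equation}
We shall also use the elementary bound
\begin{equation}\label{supply}
\sum_{n\le x:\,\omega(n)=i}\frac1n\le\frac1{i!}\Big(\sum_{p\le x}\frac1{p-1}\Big)^i=\frac{(L+O(1))^i}{i!}.
\end{equation}
Let $\cP^{[i]}$ be the set of products of $i$ distinct primes from $\cP$. Part (a) of the next lemma is a quantitative form of the argument of \cite[Lemma 1]{tao}.

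\begin{lemma}[Products of primes]\label{products}
Let $\cP\subset[2,z]$ be a non-empty set of primes with reciprocal sum $H$, let $i\ge0$, and let $z\le w\le\infty$. Write the reciprocal sum of $\cP^{[i]}\cap[1,w]$ as $(1-\eta)H^i/i!$.
\begin{itemize}
\item[(a)] We have
$$0\le\eta\ll\frac{i^2}{H^2}\sum_{p\in\cP}\frac1{p^2}+\frac{i\log z}{H\log w}.$$
If $w\ge z^2$, the last term may be replaced by its square.
\item[(b)] Let $\cP',H',i',\eta'$ be a second set of such data, with $\cP'\subset\cP$ and $\eta,\eta'<1$. Draw $\mathbf m,\mathbf m'$ logarithmically and independently from $\cP^{[i]}\cap[1,w]$ and $\cP'^{[i']}\cap[1,w]$. Then
$$\E\gcd(\mathbf m,\mathbf m')\le\frac{G_H(i,i')}{(1-\eta)(1-\eta')}.$$
For $p\notin\cP'$, the expectation of $1_{p|\mathbf m}\gcd(\mathbf m,\mathbf m')$ is at most $i/(pH)$ times this bound.
\end{itemize}
\end{lemma}

\begin{proof}
Draw $\mathbf p_1,\dots,\mathbf p_i$ logarithmically and independently from $\cP$. Then $\eta$ is the probability that two of them coincide or that their product exceeds $w$. Since $\E\log\mathbf p_1\ll(\log z)/H$, the first claim follows from the union bound and Markov's inequality. If $w\ge z^2$ and the product exceeds $w$, then $\sum_{a\ne b}\log\mathbf p_a\log\mathbf p_b\ge\frac12\log^2w$, and we apply Markov's inequality to this sum instead.

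For (b), write $(i)_a\coloneqq a!\binom ia$. For $d\in\cP^{[a]}$ the union bound gives $(1-\eta)\P(d|\mathbf m)\le(i)_a/(dH^a)$, and similarly for $\mathbf m'$. Hence
$$(1-\eta)(1-\eta')\,\E\gcd(\mathbf m,\mathbf m')\le\sum_a\frac{(i)_a(i')_a}{(HH')^a}\sum_{d\in\cP'^{[a]}}\frac{\phi(d)}{d^2}\le G_H(i,i').$$
For the last claim, use $\P(pd|\mathbf m)$ in place of $\P(d|\mathbf m)$, and $(i)_{a+1}\le i\,(i)_a$.
\end{proof}

\subsection{The model growth function}

For the rest of this section implied constants may depend on $C$, and $t$ is the main variable. We regard $x$, $L$, $\ell$ as functions of $t$ through \eqref{params}, and set
$$\alpha\coloneqq\frac{C^2}t=\frac tL=e^{-\ell},\qquad\gamma=\gamma(t)\coloneqq\frac{\log(\ell/2)}{\ell},\qquad w_i(t)\coloneqq\frac{d}{dt}\frac{L^{i+1}}{(i+1)!}=\frac2\alpha\,\frac{L^i}{i!}.$$
For $i=t+O(\ell)$ we have
\begin{equation}\label{w}
w_i/w_{i-1}=e^\ell(1+O(\ell/t)),\qquad w_i'/w_i=2+O(\ell/t).
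\end{equation}
Put $u(n)\coloneqq C(\log\log n)^{1/2}$ for $n\ge3$, and $u(1)=u(2)=0$. By Mertens' theorem and partial summation,
\begin{equation}\label{mertens}
\sum_{t-3<u(p)\le t}\frac{C^2}{2u(p)}\,\frac{g(u(p))}p=\int_{t-3}^tg+O\big(e^{-t}(\sup|g|+\operatorname{Var}g)\big),
\end{equation}
where $\operatorname{Var}$ is the total variation on $[t-3,t]$. In all our applications $\sup|g|+\operatorname{Var}g\le t^{O(1)}$.

For integers $j\ge j_0$, with $j_0$ a large constant, let $\ell_j\coloneqq\log(j/C^2)$ and
\begin{equation}\label{vj}
v_j\coloneqq j+\frac{\ell_j}8-\frac{C^2}2-\frac14+\frac{\log(\ell_j/2)-1/2}{\ell_j}+\ell_j^{-3/2}.
\end{equation}
Thus $v_{j+1}-v_j=1+O(1/j)$. In the construction, $v_j$ will be the scale at which numbers with $j+1$ prime factors first appear. Given $t$, we always define $j$ by $v_j\le t<v_{j+1}$, so that $j=t+O(\ell)$ and $\ell_j=\ell+O(\ell/t)$, and we write
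$$s\coloneqq t-v_j,\qquad y\coloneqq\ell_js,\qquad\beta\coloneqq(1+y)e^{-y}.$$

\begin{proposition}[Model growth function]\label{model}
There is a positive, continuously differentiable and piecewise smooth function $Z$ on $[v_{j_0},\infty)$ with the following properties for large $t$. Write $\rho_t(v)\coloneqq Z'(v)/Z(t)$.
\begin{itemize}
\item[(a)] $Z'/Z=\ell+O(1)$ and $Z''/Z=\ell^2+O(\ell)$. In particular $Z(t-3)\ll t^{-3}Z(t)$, and
\begin{equation}\label{rho}
\rho_t(t-z)=\ell\exp\big(-\ell z+O(z+1/\ell)\big)\qquad(0\le z\le3).
\end{equation}
\item[(b)] $Z(t)=\big(1-\ell^{-1/2}+O(1/\ell)\big)\,\ell^{-1}w_{j-1}(t)\,e^{y-4s(1-s)}=(1+o(1))F(x)$.
\item[(c)] If $y\le4\log\ell_j$, then $(\beta Z)'(t)=\big(1-\ell^{-1/2}+O(\gamma)\big)w_{j-1}(t)$.
\item[(d)] We have
$$j-\beta+\frac14\int_{t-3}^t\rho_t^2+\gamma+\frac3{2\ell}=t+\frac{C^2}2-\ell^{-3/2}+O(\ell^{-2}).$$
\end{itemize}
\end{proposition}

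\begin{proof}
On $[v_j,v_{j+1})$ define
$$b\coloneqq\frac{\ell_j}2-1-\frac8{\ell_j}+4s+4\beta,\qquad r_0\coloneqq b+\sqrt{b^2+b'} .$$
Here $b'=4-4\ell_jye^{-y}\ll\ell$ and $b''\ll\ell^2$, so that $r_0'\ll\ell$ and
\begin{equation}\label{r0}
r_0^2=2br_0+b',\qquad r_0=2b+\frac{b'}{2b}+O\Big(\frac{b'^2}{\ell^3}\Big).
\end{equation}
At the right endpoint $e^{-y}\asymp1/t$. Thus at both endpoints $b=\ell_j/2+3-8/\ell_j+O(\ell/t)$ and $b'=4+O(\ell^2/t)$, and the jumps of $b$ and $r_0$ at $v_{j+1}$ are $O(\ell/t)$. Over the interval we have $\int\beta=2/\ell_j+O(1/t)$ and $\int b'^2\ll\ell$, so \eqref{r0} gives
$$\int_{v_j}^{v_{j+1}}r_0=\ell_j+2+O(\ell^{-2}).$$
By \eqref{w}, the numbers $Z_j\coloneqq(1-\ell_j^{-1/2})w_{j-1}(v_j)/\ell_j$ satisfy $\log(Z_{j+1}/Z_j)=\ell_j+2+O(\ell/t)$. We can therefore add to $r_0$, on each interval, a quadratic polynomial in $s$ with coefficients $O(\ell^{-2})$, so as to obtain a continuous function $r$ with $\int_{v_j}^{v_{j+1}}r=\log(Z_{j+1}/Z_j)$. Define $Z$ by $Z'=rZ$ and $Z(v_j)=Z_j$. Then
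\begin{equation}\label{r}
r=\ell_j-2+8s+O(\beta+1/\ell),\qquad r'\ll\ell,
\end{equation}
which gives (a).

Integrating \eqref{r} yields $\log(Z(t)/Z_j)=y-2s+4s^2+O(1/\ell)$. With \eqref{w}, this is the first equality of (b). For the second, note that the logarithmic derivative of $L^z/\Gamma(z+1)$ in $z$ is $\ell+O(\ell/t)$ when $z=t+O(\ell)$, and that \eqref{vj} gives $\kappa-(j+s)=(\log(\ell/2)-1/2+o(1))/\ell$. Hence
$$w_{j-1}(t)e^y\sim\frac{2L^{j+s}}{\Gamma(j+s+1)}\sim\frac{4\sqrt e}{\ell}\frac{L^\kappa}{\Gamma(\kappa+1)},$$
and $s(1-s)=\{\kappa\}(1-\{\kappa\})+o(1)$.

Part (c) follows from (b), because $s\ll\gamma$ in this range and
$$(\beta Z)'=(r(1+y)-\ell_jy)e^{-y}Z=(\ell+O(1+y))e^{-y}Z .$$

Finally, \eqref{r0} and $r=r_0+O(\ell^{-2})$ give $Z'^2=(bZ^2)'+O(Z^2/\ell)$ between the jumps of $b$. Integrating and using (a), we get $\int_{t-3}^t\rho_t^2=b(t)+O(\ell^{-2})$. Part (d) now follows from the definitions of $b$ and $v_j$.
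\end{proof}

\subsection{The upper bound}

We prove Theorem \ref{main}(ii) first. The following lemma measures the cost of concentrating a set near the top of its range.

\begin{lemma}[Cost of concentration]\label{dual}
Suppose that $x$ is large and $E_A(x)\le e^{C^2}$, and draw $\mathbf n$ logarithmically from $A\cap[1,x]$. Let $g:[0,t]\to[0,\ell]$ vanish on $[0,t-1]$ and have Lipschitz constant $O(\ell^2)$. Then
$$\E\omega(\mathbf n)+\E g(u(\mathbf n))\le t+\frac{C^2}2+\int_0^t(2g+g^2)+O(\ell^3/t).$$
\end{lemma}

\begin{proof}
Let $h$ be the multiplicative function with $h(q)=\alpha(1+g(u(q)))$ for prime powers $q\le x$, and $h(q)=0$ for larger ones. By \eqref{gauss} and Cauchy--Schwarz,
$$\E\prod_{q\|\mathbf n}(1+h(q))\le\sum_dh(d)\P(d|\mathbf n)\le\exp\Big(\frac{C^2}2+\frac12\sum_{q\le x}\frac{h(q)^2}{\phi(q)}\Big).$$
By Mertens' theorem and \eqref{mertens}, the last sum is $C^2+2\alpha\int(2g+g^2)+O(\ell^2/t^2)$. Let $q(n)$ be the largest prime power dividing $n$, with $q(1)=1$. The logarithm of the product on the left is at least
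$$(\alpha-\alpha^2/2)\,\omega(\mathbf n)+\alpha g(u(q(\mathbf n)))-O(\ell^2/t^2).$$
Applying Jensen's inequality and dividing by $\alpha$, we obtain
$$(1-\alpha/2)\,\E\omega(\mathbf n)+\E g(u(q(\mathbf n)))\le t+\int(2g+g^2)+O(\ell^2/t).$$
In particular $\E\omega(\mathbf n)\le t+O(\ell^2)$. Thus $\frac\alpha2\E\omega(\mathbf n)\le C^2/2+O(\ell^2/t)$, and $\P(\omega(\mathbf n)>t^2)\ll1/t$. If $\omega(n)\le t^2$ and $u(n)\ge t-1$, then $q(n)\ge n^{1/t^2}$, whence $u(q(n))=u(n)+O(\ell/t)$. So replacing $q(\mathbf n)$ by $\mathbf n$ costs $O(\ell^3/t)$.
\end{proof}

Let $A$ be $C$-admissible and put $U(t)\coloneqq S_A(x)/Z(t)$. By Proposition \ref{model}(b), we must show that $\limsup U(t)\le1$.

For large $t$, apply Lemma \ref{dual} with $g\coloneqq\max(\rho_t/2-1,0)$ on $[t-3,t]$, extended by zero. By Proposition \ref{model}(a), $\rho_t$ is increasing, and it equals $2$ at a point $t-z_0$ with $z_0=\gamma+O(\gamma/\ell)$. Also, up to errors $O(\gamma/\ell)$, we have $\int_{t-z_0}^t\rho_t=1-2/\ell$ and $\int_{t-3}^{t-z_0}\rho_t^2=2/\ell$. Expanding the square,
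$$\int g^2=\frac14\int_{t-3}^t\rho_t^2-1+\gamma+\frac3{2\ell}+O(\gamma/\ell).$$
Since $\int(2g+g^2)=\int g\rho_t-\int g^2$, Lemma \ref{dual} and Proposition \ref{model}(d) give
\begin{equation}\label{up1}
\beta+\E g(u(\mathbf n))-\int g\rho_t\le j+1-\E\omega(\mathbf n)+O(\ell^{-3/2}).
\end{equation}

We bound the right-hand side by counting integers with few prime factors. By \eqref{supply} and Lemma \ref{products}(a), the integers $n$ with $\omega(n)=j$ and $u(n)\le t$ have reciprocal sum $(1+O(1/t))L^j/j!$. Subtracting the same estimate at $v_j$, we see that those with $v_j<u(n)\le t$ have reciprocal sum $\int_{v_j}^tw_{j-1}+O(w_{j-1}(t)/t)$. By \eqref{supply}, the sum of $(j+1-\omega(n))/n$ over $n\le x$ with $\omega(n)<j$ is also $O(w_{j-1}(t)/t)$. As $w_{j-1}(t)\ll\ell Z(t)$, it follows that
\begin{equation}\label{up2}
U(t)\big(j+1-\E\omega(\mathbf n)\big)\le\frac{Z(v_j)}{Z(t)}U(v_j)+W+O(\ell/t),
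\end{equation}
where, by Proposition \ref{model}(b),
$$W\coloneqq\frac1{Z(t)}\int_{v_j}^tw_{j-1}\asymp ye^{-y}.$$
We also have
\begin{equation}\label{up3}
\beta-\frac{Z(v_j)}{Z(t)}=(1+o(1))W+O(\ell^{-3}).
\end{equation}
For $y\le4\log\ell_j$ this follows by integrating Proposition \ref{model}(c), since $\beta(v_j)=1$. For larger $y$ every term is $O(\ell^{-3})$.

Integration by parts gives
$$U(t)\Big(\E g(u(\mathbf n))-\int g\rho_t\Big)=\int\big(U(t)-U(v)\big)\frac{Z(v)}{Z(t)}g'(v)\,dv .$$
Let $\mu_t$ be the positive measure with density $g'(v)Z(v)/Z(t)$ and an additional atom of mass $Z(v_j)/Z(t)$ at $v_j$. Multiplying \eqref{up1} by $U(t)$ and using \eqref{up2} and \eqref{up3}, we arrive at
\begin{equation}\label{key}
\int\big(U(t)-U(v)\big)\,d\mu_t(v)+(1+o(1))\,WU(t)\le W+O\big(\ell^{-3/2}(U(t)+1)\big).
\end{equation}
The density of $\mu_t$ is $\asymp\ell^2e^{-2\ell(t-v)}$ on $[t-z_0,t]$ and zero elsewhere, and its atom has mass $\asymp e^{-y}$. Hence, with $v_j^*\coloneqq v_j+1/\ell_j$,
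\begin{equation}\label{mu}
\int(t-v)\,d\mu_t(v)\gg1,\qquad\text{and}\qquad\mu_t([0,v_j^*))\ll\ell W\quad\text{if }t\ge v_j^*.
\end{equation}

We finish with a maximum principle. Fix $0<\delta<1$, and let $c>0$ be small in terms of $\delta$. Let $\psi$ be a right-continuous function on $[v_{j_0},\infty)$ which has slope $c/\ell_j$ on $[v_j,v_{j+1})$ and is continuous except for a downward jump of $2c/\ell_j$ at each $v_j^*$. It decreases by $(c+o(1))/\ell_j$ from $v_j$ to $v_{j+1}$. Thus $\psi\to-\infty$, and $\sup_{t\ge t'}\psi(t)\le\psi(t')+o(1)$ as $t'\to\infty$.

We claim that if $t$ is large and maximizes $Ue^{-\psi}$ on $[v_{j_0},t]$, then $U(t)<1+\delta$. Indeed, for $v$ in the support of $\mu_t$ we then have
$$\frac{U(t)-U(v)}{U(t)}\ge1-e^{\psi(v)-\psi(t)}\ge\frac{c(t-v)}{2\ell}-\frac{3c}\ell\,1_{v<v_j^*\le t}.$$
If $U(t)\ge1+\delta$, then dividing \eqref{key} by $U(t)$ and using \eqref{mu} gives
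$$\frac{c_1c}\ell+\Big(1-\frac1{1+\delta}-O(c)-o(1)\Big)W\le O(\ell^{-3/2})$$
for a constant $c_1>0$. This is impossible when $c$ is small and $t$ is large, which proves the claim.

If $Ue^{-\psi}$ is bounded, then $U\to0$. Suppose it is unbounded. Being right-continuous with only upward jumps, it attains its maximum on $[v_{j_0},t]$ at some point $t'$, and $t'\to\infty$ with $t$. Then
$$U(t)\le U(t')e^{\psi(t)-\psi(t')}\le1+\delta+o(1).$$
Since $\delta$ was arbitrary, Theorem \ref{main}(ii) follows.

\subsection{The construction}

We now prove Theorem \ref{main}(i). On $[v_j,v_{j+1})$ split $Z'=\sigma_{j-1}+\sigma_j$, where $\sigma_{j-1}\coloneqq(\beta Z)'$ if $y\le4\log\ell_j$, and $\sigma_{j-1}\coloneqq0$ otherwise. Both parts are non-negative, by Proposition \ref{model}(c) and because $\beta\le1$ and $\beta'\le0$. By \eqref{w} and Proposition \ref{model}(a)--(c),
\begin{equation}\label{sigma}
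\sigma_i\le\big(1-\ell^{-1/2}+O(\gamma)\big)w_i\qquad(i=j-1,\,j).
\end{equation}

Let $\cP_v$ be the set of primes $p$ with $u(p)\le v-\gamma(v)$. It increases with $v$, and its reciprocal sum is
\begin{equation}\label{Hv}
H_v=(v-\gamma(v))^2/C^2+O(1).
\end{equation}
Let $e_i(v)$ be the reciprocal sum of $\cP_v^{[i]}$. For $j\ge j_0$, a prime $p$ with $v\coloneqq u(p)\in[v_j,v_{j+1})$, $i\in\{j-1,j\}$ and $m\in\cP_v^{[i]}$, put
$$f(pm)\coloneqq\frac{C^2}{2v}\,\frac{\sigma_i(v)}{e_i(v)},$$
and let $f$ vanish at all other integers. This is well defined, since $p$ is the largest prime factor of $pm$. Lemma \ref{products}(a) and \eqref{Hv} give $2ve_i(v)/C^2=(1+O(\gamma(v)))w_i(v)$. As $\gamma=o(\ell^{-1/2})$, we see from \eqref{sigma} that $0\le f\le1$ if $j_0$ is large.

Let $f_t$ be the restriction of $f$ to the numbers $pm$ with $u(p)\le t$. We claim that for large $t$,
\begin{equation}\label{weighted}
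S(f_t)=(1+O(t^{-3}))Z(t),\qquad\|f_t\|^2\le e^{C^2}(1-\alpha\ell^{-3/2})Z(t)^2 .
\end{equation}

Consider first $\tilde f\coloneqq f_t-f_{t-3}$. By \eqref{mertens}, $S(\tilde f)=(1+O(t^{-3}))Z(t)$. Draw $\mathbf n=\mathbf p\mathbf m$ with probabilities proportional to $\tilde f(n)/n$, and put $\mathbf i\coloneqq\omega(\mathbf m)$ and $\mathbf z\coloneqq t-u(\mathbf p)$. Primed letters refer to an independent copy. By \eqref{mertens}, applied in each variable in turn, we may compute the following expectations as though $u(\mathbf p)$ and $u(\mathbf p')$ had density $\rho_t$ on $(t-3,t]$. From \eqref{rho} and $e^{-\ell\gamma}=2/\ell$ we get
\begin{equation}\label{e1}
\E\min(\mathbf z,\mathbf z')=\frac1{2\ell}+O(\ell^{-2}),\qquad\P(|\mathbf z-\mathbf z'|\ge\gamma)=\frac2\ell+O(\gamma/\ell).
\end{equation}
Similarly,
\begin{equation}\label{e2}
\sum_pp\,\P(\mathbf p=p)^2=\frac\alpha2\int_{t-3}^t\rho_t^2+O(\ell/t^2),\qquad\E\mathbf i\le j-\beta+O(\ell^{-3}).
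\end{equation}
To see the last bound, note that $\mathbf i\le j$ always. If $y\le4\log\ell_j$, then
$$\P(\mathbf i<j)=\frac1{Z(t)}\Big(Z(v_j)+\int_{v_j}^t(\beta Z)'\Big)+O(t^{-3})=\beta+O(t^{-3}),$$
while for larger $y$ we have $\beta\ll\ell^{-3}$.

Now condition on values $p,p',i,i'$, say with $p'\le p$, and let $H\coloneqq H_{u(p)}$. Since $i,i'=t+O(\ell)$, \eqref{Hv} gives
$$\lambda\coloneqq\frac{ii'}H=C^2+\alpha\big(i+i'-2t+2\min(z,z')+2\gamma\big)+O(\ell^2/t^2).$$
Using $(i)_a\le i^a\exp(-\binom a2/i)$ and $e^{-X}\le1-X+X^2$ for $X\ge0$, we find that
\begin{align*}
G_H(i,i')&\le e^\lambda\Big(1-\frac{\lambda^2}2\Big(\frac1i+\frac1{i'}\Big)+O(t^{-2})\Big)\\
&=e^{C^2}\Big(1+\alpha\big(i+i'-2t-C^2+2\min(z,z')+2\gamma\big)+O(\ell^2/t^2)\Big).
\end{align*}
We apply Lemma \ref{products}(b) with $w=\infty$, so that $\eta,\eta'\ll t^{-2}$. There are two cases.
\begin{itemize}
\item If $p=p'$, then $\gcd(\mathbf n,\mathbf n')=p\gcd(\mathbf m,\mathbf m')$, whose conditional expectation is at most $(1+O(t^{-2}))\,p\,G_H(i,i')$.
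\item If $p'<p$, then $\gcd(\mathbf n,\mathbf n')=(1+(p'-1)1_{p'|\mathbf m})\gcd(\mathbf m,\mathbf m')$. Since $\gamma(\cdot)$ is decreasing, $p'|\mathbf m$ is possible only if $|z-z'|\ge\gamma$. As $i/H=\alpha+O(\ell/t^2)$, the conditional expectation is at most $(1+\alpha1_{|z-z'|\ge\gamma}+O(\ell/t^2))\,G_H(i,i')$.
\end{itemize}
Averaging by means of \eqref{e1} and \eqref{e2}, and then using Proposition \ref{model}(d), we obtain
\begin{align*}
e^{-C^2}\frac{\|\tilde f\|^2}{S(\tilde f)^2}&\le1+2\alpha\Big(j-\beta-t-\frac{C^2}2+\gamma+\frac3{2\ell}+\frac14\int_{t-3}^t\rho_t^2+O(\gamma/\ell)\Big)\\
&=1-(2+o(1))\alpha\ell^{-3/2}.
\end{align*}
In particular $\|\tilde f\|\ll Z(t)$. Applying this at $t-3,t-6,\dots$ and summing gives $\|f_{t-3}\|\ll Z(t-3)\ll t^{-3}Z(t)$. Now \eqref{weighted} follows from the triangle inequality.

It remains to pass from $f$ to a set. Let $A$ contain each $n$ independently with probability $f(n)$, and let $A_t$ consist of its elements $pm$ with $u(p)\le t$. By \eqref{round} and Markov's inequality, the bound
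\begin{equation}\label{close}
\|1_{A_t}-f_t\|\le t^{-3}Z(t)
\end{equation}
fails with probability $O(t^6/Z(t))$. This is summable over the grid $t=N^{1/4}$, $N\in\N$, whose spacing is $O(t^{-3})$. By the Borel--Cantelli lemma we may fix $A$ so that \eqref{close} holds at all large grid points.

If $pm\in A$ and $v=u(p)$, then $\log m\le2v\exp((v-\gamma(v))^2/C^2)\ll v^{-3}\log p$, so $v\le u(pm)\le v+O(v^{-3})$. For every large $x$ there are therefore grid points $t',t''=t+O(t^{-3})$ with $A_{t'}\subset A\cap[1,x]\subset A_{t''}$. By monotonicity, \eqref{weighted}, \eqref{close} and Proposition \ref{model}(a),
$$S_A(x)=(1+O(\ell t^{-3}))Z(t),\qquad E_A(x)\le e^{C^2}\big(1-\alpha\ell^{-3/2}+O(\ell t^{-3})\big)<e^{C^2}.$$
In view of Proposition \ref{model}(b), this completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{single}}

In this section $\alpha\coloneqq k/L$, and the notation of Sections 2.2--2.4 is no longer in force.

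We need some facts about $G_H$. Let $1\le j\le2L$ and $H=L+O(1)$, and let $\mathbf a$ be a random integer with probabilities proportional to $\binom ja^2a!/H^a$. Comparing consecutive terms gives $H\,\E\mathbf a=\E(j-\mathbf a)^2$ and $\E\mathbf a(\mathbf a-1)\le j^4/H^2$. Hence $\xi\coloneqq\E\mathbf a/j$ satisfies $(1-\xi)^2j/H\le\xi\le j/H$. From $\binom{j-1}a=(1-a/j)\binom ja$ and $\partial_H\log G_H(j,j)=-\E\mathbf a/H$, we obtain
\begin{equation}\label{Gfacts}
\begin{split}
G_H(j-1,j)&=(1-\xi)G_H(j,j),\\
G_H(j,j)&=K_j\exp\big((L-H)j^2/L^2+O(j^3/L^3)\big).
\end{split}
\end{equation}
When $H=L$ we have $K_{j-1}/K_j=\E(1-\mathbf a/j)^2=L\xi/j$, so
\begin{equation}\label{Kratio}
K_{j-1}\asymp K_j,\qquad\frac jL\asymp1-\frac{K_{j-1}}{K_j}=\frac{2j}L+O\Big(\frac{j^2}{L^2}+\frac1L\Big).
\end{equation}

Both upper bounds come from one inequality. Let $h\ge0$ be multiplicative, and suppose that $h^*(p^c)\coloneqq h(p)+\dots+h(p^c)\le1$ for all prime powers. With $q$ ranging over the powers $p^c$, $c\ge1$, of the primes $p\le x$, put
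$$H\coloneqq\sum_q\frac{h(q)^2}{\phi(q)},\qquad\omega_h(n)\coloneqq\sum_{q\|n}h^*(q),$$
and assume that $H=L+O(1)$. The \emph{basic choice} of $h$ is the indicator function of the squarefree numbers, for which $\omega_h=\omega$.

\begin{lemma}\label{test}
Suppose that $E_A(x)\le K$, draw $\mathbf n$ logarithmically from $A\cap[1,x]$, and let $1\le j\le2L$. Then
\begin{equation}\label{testeq}
1-\frac K{G_H(j,j)}\le\frac{2j}H\,\E\max(j-\omega_h(\mathbf n),0).
\end{equation}
For the basic choice we also have $\P(\omega(\mathbf n)\ge j)^2\le K/G_H(j,j)$.
\end{lemma}

\begin{proof}
Given $\mathbf n$, let $Y$ be a sum of independent Bernoulli variables with means $h^*(q)$, one for each $q\|\mathbf n$. The conditional expectation of $\binom Ya$ is the sum of $h(d)$ over the divisors $d$ of $\mathbf n$ with $\omega(d)=a$. So if $c(d)\coloneqq(j)_{\omega(d)}H^{-\omega(d)}h(d)$, then \eqref{gauss} and Cauchy--Schwarz give
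$$\E G_H(Y,j)=\sum_{d\le x}c(d)\P(d|\mathbf n)\le K^{1/2}\Big(\sum_{d\le x}\frac{c(d)^2}{\phi(d)}\Big)^{1/2}\le\big(KG_H(j,j)\big)^{1/2}.$$
The second claim follows because $G_H(\cdot,j)$ is non-decreasing. It is also convex on the non-negative integers, so $G_H(Y,j)\ge G_H(j,j)(1-\xi(j-Y))$ by \eqref{Gfacts}. Since $\E Y=\E\omega_h(\mathbf n)$, $\xi\le j/H$ and $1-X\le2(1-X^{1/2})$ for $X\ge0$, we obtain \eqref{testeq}.
\end{proof}

\subsection{The order of magnitude}

Write $T_k\coloneqq\sum_{i\le k}L^i/i!$. For $k\ge\lfloor L\rfloor$ we have $T_k\asymp\log x$. Since $M(x,K)\ll\log x$ and $M$ is monotone in $K$, we may assume that $k\le L$. Below, $C_1,C_2$ are large absolute constants, and $\alpha_0>0$ is a constant which is small in terms of them.

\emph{Upper bound.} Let $E_A(x)\le K$, and use the basic choice of $h$. If $\alpha>\alpha_0$, take $j=k+N$ with $N$ a large constant. By \eqref{Gfacts}, \eqref{Kratio} and Lemma \ref{test}, $\P(\omega(\mathbf n)\ge j)\le1/2$. Then \eqref{supply} gives $S_A(x)\ll T_{k+N}\ll T_k$.

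If $\alpha\le2\alpha_0$ and $1-\theta\ge C_1\alpha$, take $j=k+1$. The left-hand side of \eqref{testeq} is $\gg(1-\theta)\alpha$, and by \eqref{supply} the right-hand side is $\ll\alpha T_k/S_A(x)$. Hence $S_A(x)\ll T_k/(1-\theta)$. If $\alpha\le\alpha_0$ and $1-\theta<C_1\alpha$, we use this bound with $(k+1,0)$ in place of $(k,\theta)$, and get $S_A(x)\ll T_{k+1}\ll T_k/\alpha$.

\emph{Lower bound.} Let $\cP$ be the set of primes in $(R,x^{1/R}]$, where $R$ is a large absolute constant, and let $H=L+O(1)$ be its reciprocal sum. For $i\le k+1$, Lemma \ref{products} applies with $w=x$ and $\eta\le\min(1/2,O(\alpha^2))$. So the sets $B_i\coloneqq\bigcup_{i'\le i}\cP^{[i']}\cap[1,x]$ satisfy
$$S_{B_i}(x)\asymp T_i,\qquad E_{B_i}(x)\le(1+O(\alpha^2))K_i .$$
If $\alpha>\alpha_0$, then by \eqref{Kratio} we may take $A=B_{k-N}$ with $N$ a large constant.

Suppose that $\alpha\le\alpha_0$ and $\theta'\coloneqq\theta-C_2\alpha\ge0$. Let $f$ equal $1$ on $B_k$, a constant on $B_{k+1}\setminus B_k$, and $0$ elsewhere, the constant being chosen so that
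\begin{equation}\label{mix}
S(f)=\frac{S_{B_k}(x)}{1-\theta'} .
\end{equation}
This constant is $\ll\alpha/(1-\theta')\le1/C_2$, so $0\le f\le1$. By Lemma \ref{products}(b), $\|f\|^2/S(f)^2$ is at most $1+O(\alpha^2)$ times
\begin{align*}
&\sum_a\Big((1-\theta')\binom ka+\theta'\binom{k+1}a\Big)^2\frac{a!}{H^a}\\
&\qquad\le(1-\theta')G_H(k,k)+\theta'G_H(k+1,k+1)-\frac{\theta'(1-\theta')}H .
\end{align*}
Here we used convexity, keeping the gain from the term $a=1$. Since $B_k\supset\cP$, we have $V(f)/S(f)^2\le\theta'/S(f)\le\theta'(1-\theta')/H$. Therefore, by \eqref{Gfacts} and \eqref{Kratio},
\begin{equation}\label{margin}
\frac{\|f\|^2+V(f)}{S(f)^2}\le(1+O(\alpha^2))\big((1-\theta')K_k+\theta'K_{k+1}\big)\le(1-\alpha^2)K .
\end{equation}
By \eqref{round}, some outcome of the random set $A$ satisfies
$$\|1_A\|^2\le K\big(2S(f)S(1_A)-S(f)^2\big)\le KS(1_A)^2 .$$
This forces $S(1_A)\ge S(f)/2\gg T_k/(1-\theta+\alpha)$, as required.

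If $\alpha\le\alpha_0$ and $\theta<C_2\alpha$, we need $M(x,K)\gg T_k$. For $k\ge2$ this follows from the case $(k-1,1)$ just treated. For $k=1$, take $A$ to consist of $1$ and the primes up to $x$. Then $S_A(x)\ge L$ and $E_A(x)\le1+1/S_A(x)\le K_1$. This proves (i).

\subsection{The asymptotic formula}

Now let $k\to\infty$ and $\alpha\to0$. Put $j\coloneqq k+1$ and $z\coloneqq2(1-\theta)/\alpha$, so that by \eqref{Kratio}
\begin{equation}\label{Kz}
K=K_j\big(1-(1+o(1))z\alpha^2\big).
\end{equation}
Passing to a subsequence, we may assume that $z\to z_0\in[0,\infty]$.

\emph{Upper bound.} Let $E_A(x)\le K$, and write $S_A(x)=L^j/(\nu'j!)$. We must show that $\nu'\ge(1-o(1))\nu(z)$.

Fix $R$, and fix $h$ which agrees with the basic choice at powers of primes $p>R$ and satisfies $1/2\le h^*\le1$. Put $D\coloneqq1+\sum_q(1-h^*(q))/q$. Then
$$\sum_{n\le x}\frac{\max(j-\omega_h(n),0)}n\le(D+o(1))\frac{L^k}{k!}.$$
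Indeed, by \eqref{supply} the integers with fewer than $k$ prime factors above $R$ contribute $o(L^k/k!)$. Those with more than $k$ contribute nothing. If there are exactly $k$, then, since $h^*\ge1/2$, the summand vanishes unless the remaining part of $n$ is $1$ or a prime power $q$. In these cases its numerator is $1$ or $1-h^*(q)$ respectively. Thus \eqref{testeq}, \eqref{Gfacts} and \eqref{Kz} give
\begin{equation}\label{zbound}
(1+o(1))z\le2(D+o(1))\nu'+H-L+o(1).
\end{equation}

If $z_0=\infty$, the basic choice gives $\nu'\ge(1-o(1))z/2$, as required. Applying this with $(k+1,0)$ in place of $(k,\theta)$ shows that $\nu'\ge1-o(1)$ in all cases. So we may assume that $z_0<\infty$ and $\nu\coloneqq\nu(z_0)>1$, whence $\Psi(\nu)=z_0$.

For $p\le R$, let $(\pi_c)$ be a maximizer in \eqref{psip}, and put $h(p^c)\coloneqq\phi(p^c)\sum_{c'\ge c}\pi_{c'}$. Then $h^*(p^c)=\sum_{c'}(p^{\min(c,c')}-1)\pi_{c'}$, and the derivative with respect to $\pi_c$ of the expression in \eqref{psip} is $2(1-h^*(p^c))$. Hence $\pi_c=0$ if $h^*(p^c)>1$, and $\pi_c=\nu p^{-c}$ if $h^*(p^c)<1$.

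If $c$ were minimal with $h^*(p^c)>1$, then $\pi_{c'}=0$ for all $c'\ge c$, so $h(p^c)=0$, a contradiction. If $h^*(p)<1$, then $h^*(p)\ge(p-1)\pi_1\ge1/2$. So $1/2\le h^*\le1$, and
\begin{align*}
2\nu\sum_c\frac{1-h^*(p^c)}{p^c}+\sum_c\frac{h(p^c)^2}{\phi(p^c)}&=2\sum_c\pi_c(1-h^*(p^c))+\sum_c\pi_ch^*(p^c)\\
&=\Psi_p(\nu).
\end{align*}
Summing over $p$ gives $2D\nu+H-L=z_0+O(1/R)+o(1)$. Comparing with \eqref{zbound}, we obtain $\nu'\ge\nu-O(1/R)-o(1)$, and $R$ is arbitrary.

\emph{Lower bound.} It suffices to find $f:\N\cap[1,x]\to[0,1]$ with $S(f)$ of the required size and $\|f\|^2\le(1-c\alpha^2)KS(f)^2$ for some fixed $c>0$. Indeed, \eqref{round} then provides a set with $\|1_A-f\|\le S(f)^{1/2}=o(\alpha^2S(f))$, because $S(f)$ exceeds every fixed power of $L$.

Suppose first that $z_0<\infty$. Fix $\nu_2>\nu_1>\nu(z_0)$, so that $\Psi(\nu_1)>z_0$. Then fix a large $R$, and put $\delta\coloneqq R^{-1/2}$. Let $\cP$ be the set of primes in $(R,x^{1/R}]$, with reciprocal sum $H$. Define $\pi:\N\to[0,\infty)$ to be zero except as follows:
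\begin{itemize}
\item $\pi(1)\coloneqq\nu_1$;
\item $\pi(p^c)\coloneqq\pi_c$ for $p\le R$ and $1\le c\le R$, where $(\pi_c)$ is a maximizer for $\Psi_p(\nu_1)$;
\item $\pi(p)\coloneqq1/p$ for $x^{1/R}<p\le x^{1-\delta}$.
\end{itemize}
We define a random integer $\mathbf n\le x$. For each $q\in\N$, with probability $\alpha\pi(q)$ it is $q$ times a number drawn logarithmically from $\cP^{[k]}\cap[1,x^\delta]$. With the remaining probability it is drawn logarithmically from $\cP^{[j]}\cap[1,x^\delta]$. For both sets Lemma \ref{products} applies with $\eta\ll\alpha^2/R$. Since $q\pi(q)\le\nu_1$, the function
$$f(n)\coloneqq\frac{L^j}{\nu_2\,j!}\,n\,\P(\mathbf n=n)$$
is at most $\nu_1/\nu_2+o(1)<1$, and $S(f)=L^j/(\nu_2j!)$. Lemma \ref{products}(b), \eqref{Gfacts} and the bound $G_H(k,k)\le G_H(j,j)$ give
$$\frac{\|f\|^2}{S(f)^2}\le K_j\big(1-(\Delta-O(1/R)-o(1))\alpha^2\big),$$
where
$$\Delta\coloneqq H-L+2\sum_q\pi(q)-\sum_{q,q'}\pi(q)\pi(q')(\gcd(q,q')-1).$$
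In the last two sums, $q=1$ contributes $2\nu_1$, the powers of a prime $p\le R$ contribute at least $\Psi_p(\nu_1)-O(\nu_1p^{-R})$, and each prime in $(x^{1/R},x^{1-\delta}]$ contributes at least $1/p$. Hence $\Delta\ge\Psi(\nu_1)-O(\nu_1\delta)-o(1)$. For large $R$, comparison with \eqref{Kz} shows that $f$ has the required property. Now let $\nu_2$ tend to $\nu(z_0)$.

Finally, suppose that $z_0=\infty$, so that the required size is $(1+o(1))L^k/((1-\theta)k!)$. If $\theta\ge C_2\alpha$, the function $f$ in \eqref{mix} and \eqref{margin} suffices, since $S_{B_k}(x)\sim L^k/k!$ and $1-\theta'\sim1-\theta$. If $\theta<C_2\alpha$, we apply the case $z_0=0$ with $(k-1,1)$ in place of $(k,\theta)$, recalling that $\nu(0)=1$. This completes the proof of Theorem \ref{single}.

\begin{thebibliography}{9}

\bibitem{br} V. Bergelson and F. K. Richter, Dynamical generalizations of the prime number theorem and disjointness of additive and multiplicative semigroup actions, \emph{Duke Math. J.} {\bf 171} (2022), 3133--3200.

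\bibitem{bmt} R. de la Bret\`eche, M. Munsch, and G. Tenenbaum, Small G\'al sums and applications, \emph{J. Lond. Math. Soc. (2)} {\bf 103} (2021), 336--352.

\bibitem{eg} P. Erd\H{o}s and R. L. Graham, \emph{Old and New Problems and Results in Combinatorial Number Theory}, Monographies de L'Enseignement Math\'ematique 28, Geneva, 1980.

\bibitem{tao} T. Tao, Dense sets of natural numbers with unusually large least common multiples, \emph{Integers} {\bf 24} (2024); arXiv:2407.04226, with an appendix containing an argument of W. Sawin.

\end{thebibliography}

\end{document}
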